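# Local Rankin–Selberg $L$-factors for $\mathrm{GSp}_4\times\mathrm{GL}_2$ and $\mathrm{SO}_{2n+1}\times\mathrm{GL}_r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Novodvorsky's local $L$-factor for $\mathrm{GSp}_4\times\mathrm{GL}_2$ equals the Langlands $L$-factor for all generic representations. We also prove Loeffler's companion conjectures on exceptional poles, distinction and multiplicity one. For $\mathrm{SO}_{2n+1}\times \mathrm{GL}_r$ with $r\le n$, we prove the corresponding equality whenever $r\le2$ or the $\mathrm{GL}_r$-representation is unitary up to twist, with no temperedness assumption. For every $4\le r\le n$ we show that the equality can fail without such a hypothesis.

## 1. Introduction

Let $F$ be a finite extension of $\mathbf Q_p$, with uniformiser $\varpi$, residue cardinality $q$, absolute value $\nu=|\cdot|$, and a nontrivial additive character $\psi$. We write $\times$ and $\rtimes$ for normalised induction, $\chi_\pi$ for the central character of $\pi$, and $\phi_\pi$ for its Langlands parameter, viewed as a Weil–Deligne representation. Undecorated $L$-factors are those of Langlands parameters. The symbol $\doteq$ means equality up to a unit of $\mathbf C[q^{\pm s}]$.

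### 1.1. The group $\mathrm{GSp}_4\times\mathrm{GL}_2$

Put $G=\mathrm{GSp}_4(F)$, $\Gamma=\mathrm{GL}_2(F)$ and $H=\{(h_1,h_2)\in\Gamma^2:\det h_1=\det h_2\}$. As in [Lo], embed $H$ in $G$ with $h_1$ acting on the basis vectors $e_1,e_4$ and $h_2$ on $e_2,e_3$. For irreducible generic representations $\pi$ of $G$ and $\sigma$ of $\Gamma$, Novodvorsky's integral is
$$Z(W,\Phi,W';s)=\int_{N_H\backslash H}W(h)\,\Phi((0,1)h_1)\,W'(h_2)\,|\det h_1|^s\,dh .$$
Here $N_H$ is the upper unipotent subgroup of $H$, and $W\in\mathcal W(\pi,\psi)$, $W'\in\mathcal W(\sigma,\psi^{-1})$, $\Phi\in\mathcal S(F^2)$.

These integrals span a fractional ideal of $\mathbf C[q^{\pm s}]$, generated by an Euler factor $L^{\rm Nov}(s,\pi\times\sigma)$. Those with $\Phi(0)=0$ similarly define $L_{\rm reg}$. The poles of $L^{\rm Nov}/L_{\rm reg}$ are called *exceptional*. Let $\Sigma=\nu^{1/2}\times\nu^{-1/2}$, which has the Steinberg representation $\mathrm{St}$ as a subrepresentation and $\mathbf 1$ as a quotient.

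**Theorem 1.** *Let $\pi$ and $\sigma$ be any irreducible generic representations of $G$ and $\Gamma$.*

*(a) $L^{\rm Nov}(s,\pi\times\sigma)=L(s,\pi\times\sigma)$.*

*(b) If $\chi_\pi\chi_\sigma=1$, then $\dim\mathrm{Hom}_H(\pi\otimes(\Sigma\boxtimes\sigma),\mathbf C)=1$.*

*(c) The dimension of $\mathrm{Hom}_H(\pi\otimes(\nu^{s_0}\boxtimes\sigma),\mathbf C)$ is $1$ if $s_0$ is an exceptional pole, and $0$ otherwise.*

*(d) If $\chi_\pi\chi_\sigma\nu^{2s_0}=1$, then $s_0$ is an exceptional pole if and only if $\nu^{-s_0}$ is a direct summand of $\phi_\pi\otimes\phi_\sigma$.*

This settles all the conjectures left open in [Lo]. The best previous results were as follows.

- Part (a) was known for non-supercuspidal $\sigma$ ([LPSZ] and [Lo, Theorem A]), for $\chi_\pi$ a square (Cheng [Ch]), and for theta lifts from $\mathrm{GSO}(2,2)$ under a restriction on $\sigma$ (Soudry [So1]). In general it is still assumed as a hypothesis in [GOR].
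- Part (b) was known if $\chi_\pi$ is a square, or if $\sigma$ is non-supercuspidal and $0$ is not an exceptional pole [Lo, Theorem E].
- Part (c) was known if $\chi_\pi$ is a square or $\sigma$ is non-supercuspidal [Lo, Theorem D].
- Part (d) was known for non-supercuspidal $\sigma$ [Lo, Theorem B].

### 1.2. Higher rank

Now let $1\le r\le n$. Let $\pi$ and $\tau$ be irreducible generic representations of split $\mathrm{SO}_{2n+1}(F)$ and of $\mathrm{GL}_r(F)$. Soudry's integrals [So2] generalise Novodvorsky's. Holomorphic sections give an Euler factor $L^{\rm hol}(s,\pi\times\tau)$. The good sections of [Ka1, Ch] give the Rankin–Selberg factor $L^{\rm RS}(s,\pi\times\tau)$. The definitions are recalled in §3.1.

Cheng [Ch] proved $L^{\rm RS}=L$ for $n=r=2$; the cases $r=1$, $n\le2$ were known before. Kaplan [Ka1] treated *tempered* pairs for even orthogonal groups, under a hypothesis on intertwining operators that Luo [Lu] later proved. As noted in [Ka1, Ch], that argument adapts to odd orthogonal groups, so we do not claim the tempered case as new.

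**Theorem 2.** *Let $r\le n$, and let $\pi$ and $\tau$ be any irreducible generic representations.*

*(a) $L^{\rm hol}(s,\pi\times\tau)/L(s,\pi\times\tau)$ is a polynomial in $q^{-s}$. Each of its zeros is a pole of $L(2s,\tau,\wedge^2)$.*

*(b) $L^{\rm RS}(s,\pi\times\tau)/L(s,\pi\times\tau)$ is a polynomial in $q^{-s}$. Each of its zeros is a common pole of $L(2s,\tau,\wedge^2)$ and $L(2-2s,\tau^\vee,\wedge^2)$.*

*(c) If $r\le2$, or if $\tau$ is a twist of a unitary representation, then $L^{\rm RS}(s,\pi\times\tau)=L(s,\pi\times\tau)$.*

In particular, (c) applies at every finite place to a pair of globally generic cuspidal automorphic representations. Its hypothesis cannot be dropped.

**Theorem 3.** *For all $4\le r\le n$ there are irreducible generic unramified $\pi$ and $\tau$, with $\pi$ tempered, such that $L^{\rm RS}(s,\pi\times\tau)\ne L(s,\pi\times\tau)$.*

The main new idea behind Theorem 2 is the following. Multiplicity one for standard modules forces the ideal of zeta integrals *in a family* to be locally principal. Its zeros then lie on hypersurfaces, and these can be detected at tempered points. The use of deformations to compute $L$-factors goes back to Cogdell and Piatetski-Shapiro [CPS].

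Theorem 1 does not follow from Theorem 2, since a non-square central character cannot be removed by twisting. Sections 2 and 3 are independent.

## 2. Proof of Theorem 1

### 2.1. Notation and quoted results

Let $N_2\subset\Gamma$ be the upper unipotent subgroup. For $g\in\Gamma$ put $m(g)=\mathrm{diag}(\det g,g,1)\in H$. By [Lo, §5.3]:

- $L_{\rm reg}$ generates the ideal spanned by the integrals
$$Z_0(W,W';s)=\int_{N_2\backslash\Gamma}W(m(g))W'(g)|\det g|^{s-1}dg .$$
- The poles $s_0$ of $L^{\rm Nov}/L_{\rm reg}$ are simple and satisfy $\chi_\pi\chi_\sigma\nu^{2s_0}=1$.

Let $P=MN$ be the Klingen parabolic. Then $M=Z_G\times m(\Gamma)$ and $\delta_P^{1/2}(m(g))=|\det g|$. Let $J$ be the normalised Jacquet module of $\pi$ along $N$, viewed as a representation of $\Gamma$ through $m$. Write $v\mapsto\bar v$ for the projection $\pi\to J$.

We use the classification of generic representations and their parameters, from [RS, §2.4 and Appendix A] and [GT1]. In the table, $\tau$ and $\tau'$ are supercuspidal representations of $\Gamma$. "Abelian" means that the restriction to the Weil group is a sum of characters.

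| Type of $\pi$ | $\phi_\pi$ | $\chi_\pi$ | Constituents of $J$ |
|---|---|---|---|
| I, IIa–VIa | abelian | | none supercuspidal |
| VII: $\chi\rtimes\tau$, $\chi\neq1$ | $\phi_\tau\oplus\phi_{\chi\tau}$ | $\chi\chi_\tau$ | $\tau,\ \chi\tau$ |
| VIIIa | $\phi_\tau\oplus\phi_\tau$ | $\chi_\tau$ | $\tau$ |
| IXa | $\phi_\tau\otimes\mathrm{sp}(2)$ | $\xi\chi_\tau$, with $\xi^2=1$ | $\nu^{1/2}\tau$ |
| X, XIa | $\phi_\tau\oplus$ abelian | $\chi_\tau$ | $J=0$ |
| supercuspidal | $\phi_\tau\oplus\phi_{\tau'}$, $\tau\not\cong\tau'$ | $\chi_\tau=\chi_{\tau'}$ | $J=0$ |
| supercuspidal | irreducible on the Weil group | | $J=0$ |

Let $\mathcal E(\pi)$ be the set of characters of $F^\times$ by which $\mathrm{diag}(a,a,1,1)$ acts on constituents of the normalised Siegel Jacquet module. The same sources give the following facts.

- The parameter $\phi_\pi$ has a one-dimensional direct summand only in types I, IIa and X. In type IIa, $\chi_\pi$ is a square.
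- In types I and X, $\mathcal E(\pi)$ is the set of these summands, and it is stable under $\eta\mapsto\chi_\pi\eta^{-1}$. In type X it has the form $\{\eta,\chi_\pi\eta^{-1}\}$.
- In type I, the constituents of $J$ have the form $\eta\times\eta'$ with $\eta,\eta'\in\mathcal E(\pi)$. Irreducibility of $\pi$ means that no two elements of $\mathcal E(\pi)$ have ratio $\nu$.

### 2.2. Regular poles

Let $\ell$ be the Whittaker functional on $\pi$, and put $t(z)=m(zI_2)$. The next lemma is a known property of Whittaker constant terms (compare [BH]). We include a proof.

**Lemma 2.1.** *There is a Whittaker functional $\ell_J$ on $J$ such that, for each $v\in\pi$,*
$$\ell(t(z)v)=|z|^2\,\ell_J(z\cdot\bar v)\qquad\text{for all sufficiently small }|z|.$$
*It is nonzero on every nonzero subrepresentation of $J$.*

*Proof.* If $v=(n-1)v'$ with $n\in N$, then $\ell(t(z)v)=(\psi(zn_{12})-1)\ell(t(z)v')$, which vanishes for small $z$. So the germ at $0$ of $|z|^{-2}\ell(t(z)v)$ depends only on $\bar v$. Since $J$ is admissible, the translates of this germ span a finite-dimensional space. It is therefore the germ of a unique $F^\times$-finite function. Define $\ell_J(\bar v)$ to be the value of that function at $1$. The formula follows, and $\ell_J$ is a Whittaker functional because $m(N_2)$ commutes with $t(z)$.

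Let $0\ne J_0\subset J$. By Bernstein's second adjointness [Re, VI.9], the inclusion corresponds to a $G$-map $u:\mathrm{Ind}_{\bar P}^GJ_0\to\pi$ such that
$$\overline{u(f)}=\int_Nf(n)\,dn\qquad\text{for $f$ supported in the open cell }\bar PN .$$
This map is nonzero, hence onto, so $\ell\circ u\neq0$. By the theorem of Rodier and Casselman–Shalika on Whittaker functionals of induced representations [CS, §1], there is a nonzero functional $\ell_0$ on $J_0$ such that, for these $f$,
$$\ell(u(f))=\int_N\ell_0(f(n))\psi(n_{12})^{-1}dn .$$
Replace $f$ by $t(z)f$. For small $z$ the character is trivial on its support in $N$. Hence $\ell(t(z)u(f))=|z|^2\ell_0(z\cdot\overline{u(f)})$, and $\ell_J|_{J_0}=\ell_0\ne0$. ∎

**Proposition 2.2.** *Let $\sigma$ be supercuspidal. The order of the pole of $L_{\rm reg}$ at $s_0$ is the Jordan–Hölder multiplicity of $\rho=\sigma^\vee\nu^{-s_0}$ in $J$.*

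*Proof.* Twisting $\sigma$, we may assume $s_0=0$. For $w\in J$ put
$$Y(w,W';s)=\int_{N_2\backslash\Gamma,\ |\det g|\le1}\ell_J(gw)W'(g)|\det g|^s\,dg .$$
The function $W'$ is compactly supported modulo $N_2$ and the centre. By Lemma 2.1, $Z_0(W_v,W';s)-Y(\bar v,W';s)$ is therefore a Laurent polynomial in $q^{-s}$. So is $Y(gw,gW';s)-|\det g|^{-s}Y(w,W';s)$, since these two integrals differ only in the cutoff.

Let $E=\mathbf C((s))/\mathbf C[[s]]$, with $g\in\Gamma$ acting by multiplication by $|\det g|^{-s}$. Let $E_k\subset E$ be the submodule killed by $s^k$. Taking principal parts of $Y$ at $s=0$ gives a $\Gamma$-map
$$b:J\longrightarrow\sigma^\vee\otimes E=\rho\otimes E .$$
The pole order of $L_{\rm reg}$ is the least $k$ with $b(J)\subset\rho\otimes E_k$.

The central element $\varpi$ acts on $\rho\otimes E$ by $\chi_\rho(\varpi)q^{2s}$. Thus $b(J)$ is stable under multiplication by $q^{2s}-1$, which is $s$ times a unit. If $k>0$, then $b(J)$ maps onto the irreducible top layer $\rho\otimes E_k/E_{k-1}$, and hence onto every layer. So $b(J)=\rho\otimes E_k$, which has length $k$.

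Since $\rho$ is supercuspidal, $J=J_\rho\oplus J'$, where all constituents of $J_\rho$ and none of $J'$ are isomorphic to $\rho$. Clearly $b(J')=0$. It remains to show that $b$ is injective on $J_\rho$.

If not, $\ker b$ contains a copy of $\rho$. By Lemma 2.1, this copy contains a vector $w$ for which $W_1(g)=\ell_J(gw)$ is a nonzero element of $\mathcal W(\rho,\psi)$. Choose $e\in\mathbf R$ with $\rho\nu^{-e}$ unitary, and take $W'=\overline{W_1}\,|\det|^{-2e}\in\mathcal W(\sigma,\psi^{-1})$. Then $W_1W'$ is nonnegative, nonzero and invariant under the centre. So $Y(w,W';s)$ has a pole at $0$, contradicting $b(w)=0$. ∎

### 2.3. Distinction

The link between the next period and lifts from $\mathrm{GSO}(2,2)$ goes back, in the global setting, to Piatetski-Shapiro and Soudry.

**Proposition 2.3.** *Let $\sigma$ be supercuspidal with $\chi_\pi\chi_\sigma=1$. Then $\mathrm{Hom}_H(\pi\otimes(\mathbf 1\boxtimes\sigma),\mathbf C)\ne0$ if and only if $\phi_\sigma^\vee$ is a direct summand of $\phi_\pi$.*

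*Proof.* Let $S=\mathrm{SL}_2(F)\times1\subset H$. Since $H=S\rtimes m(\Gamma)$, the space in question is $\mathrm{Hom}_\Gamma(\pi_S,\sigma^\vee)$, where $\pi_S$ denotes coinvariants.

Write $\mathrm{GSO}(2,2)=\Gamma^2/\{(z,z^{-1})\}$. Extend the Weil representation $\omega$ of $\mathrm{Sp}_4\times\mathrm{SO}(2,2)$, as in [Ro], to the triples $(g,a,b)$ with $\mathrm{sim}(g)=\det(ab)$. Then $\Theta(\pi)=(\omega\otimes\pi)_{\mathrm{Sp}_4}$ is a representation of $\mathrm{GSO}(2,2)$. Gan and Takeda [GT1, GT2] prove the following. (Their convention is converted to ours by $g\mapsto g/\mathrm{sim}(g)$, which carries $\pi$ to $\pi^\vee$.)

1. $\Theta(\pi)$ has finite length. If $\tau_1\boxtimes\tau_2$ is an irreducible quotient of it, then $\phi_\pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$.
2. Suppose $\pi$ is generic and $\phi_\pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ with $\chi_{\tau_1}=\chi_{\tau_2}=\chi_\pi$. Then the $\tau_i$ are generic, and $\tau_1\boxtimes\tau_2$ is a quotient of $\Theta(\pi)$.

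After a partial Fourier transform, $\omega$ acts on Schwartz functions of $4\times2$ matrices $x=(x_1,x_2)$. Rescaling $\psi$ if necessary, we have
$$\omega(g,a,1)\varphi(x)=\varphi(g^{-1}xa),\qquad \omega\big(1,1,\left(\begin{smallmatrix}1&t\\&1\end{smallmatrix}\right)\big)\varphi(x)=\psi(t\langle x_1,x_2\rangle)\varphi(x).$$
Let $\mathrm{Wh}$ be the exact functor of $(N_2,\psi)$-coinvariants in the variable $b$. Then $\mathrm{Wh}(\omega)$ is the Schwartz space of $\{x:\langle x_1,x_2\rangle=1\}$. This set is the $\mathrm{Sp}_4$-orbit of $x_0=(e_2,e_3)$, whose stabiliser is $S$. Hence
$$\varphi\otimes v\longmapsto\int_{S\backslash \mathrm{Sp}_4}\varphi(g^{-1}x_0)\,[gv]\,dg$$
is an isomorphism $\mathrm{Wh}(\Theta(\pi))\cong\pi_S$.

An element $a\in\Gamma$ acts on the left side through $(m(a),a,1)$. We have $m(a)x_0=x_0a$, and conjugation by $m(a)$ preserves the measure on $S\backslash\mathrm{Sp}_4$. So the isomorphism is $\Gamma$-equivariant.

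Suppose $\phi_\pi=\phi_\sigma^\vee\oplus\phi_{\tau}$. Since $\det\phi_\pi=\chi_\pi^2$, we have $\chi_\tau=\chi_\pi$. By (2), $\pi_S$ maps onto $\mathrm{Wh}(\sigma^\vee\boxtimes\tau)=\sigma^\vee$.

Conversely, suppose $\pi_S$ maps onto $\sigma^\vee$. By exactness, $\Theta(\pi)$ has a constituent $\sigma^\vee\boxtimes\tau$. As $\sigma^\vee$ is supercuspidal, the constituents with first factor $\sigma^\vee$ make up a direct summand. Thus some $\sigma^\vee\boxtimes\tau'$ is a quotient, and (1) applies. ∎

### 2.4. A multiplicity bound

Put $I_s=\nu^{s-1/2}\times\nu^{1/2-s}$. Then $I_1=\Sigma$, and $\mathrm{St}$ is a quotient of $I_0$.

**Lemma 2.4.** *Let $\chi_\pi\chi_\sigma=1$, with $\sigma$ supercuspidal or $\sigma=\mu_1\times\mu_2$. Then $\dim\mathrm{Hom}_H(\pi\otimes(I_s\boxtimes\sigma),\mathbf C)\le1$ unless one of the following holds:*

*(i) $\sigma^\vee\nu^{-s}$ is a constituent of $J$;*

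*(ii) $\sigma=\mu_1\times\mu_2$, and $\mu_i^{-1}\nu^{-s}\in\mathcal E(\pi)$ for some $i$.*

*Proof.* Let $U=N_2\times1\subset H$, which is the centre of $N$. The subgroup of $H$ on which $h_1$ is upper triangular is $Z_G\,m(\Gamma)\,U$. Since $I_s^\vee=I_{1-s}$, Frobenius reciprocity identifies our space with $\mathrm{Hom}_\Gamma(\pi_U\otimes\sigma,\nu^{1-s})$.

The group $m(\Gamma)\ltimes N/U$ is isomorphic to the mirabolic subgroup of $\mathrm{GL}_3(F)$. The stabiliser in $\Gamma$ of the character $\psi(n_{12})$ is $P_2=\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$. The Bernstein–Zelevinsky filtration of $\pi_U$ (see [RS, §2.5]) therefore has, as a $\Gamma$-module, the graded pieces
$$J\otimes\nu,\qquad \text{c-Ind}_{P_2}^\Gamma C,\qquad \text{c-Ind}_{N_2}^\Gamma\psi .$$
Here induction is unnormalised, and $C$ is the space of Whittaker coinvariants of the unnormalised Siegel Jacquet module. It is finite-dimensional and $N_2$ acts trivially on it. Its constituents under $\mathrm{diag}(a,1)$ have the form $\nu^{3/2}\eta$ with $\eta\in\mathcal E(\pi)$.

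The third piece contributes one dimension, by uniqueness of the Whittaker model of $\sigma$. The first contributes only in case (i). The second contributes $\mathrm{Hom}_{P_2}(C\otimes\sigma,\nu^{2-s})$. Now $\sigma_{N_2}$ is zero if $\sigma$ is supercuspidal, and otherwise has constituents $\nu^{1/2}\mu_i$ under $\mathrm{diag}(a,1)$. So the second piece contributes only in case (ii). ∎

### 2.5. Completion of the proof

**Part (b).** The coinvariants of $\mathcal S(F^2)$ under scalars are isomorphic to $\Sigma$, and the map $\Sigma\to\mathbf 1$ is $\Phi\mapsto\Phi(0)$ [Lo, §§3.2, 9.1]. So $Z/L^{\rm Nov}$ at $s=0$ defines a nonzero element $\mathfrak z$ of the space in (b). We must bound the dimension by $1$.

*Suppose $\sigma$ is supercuspidal.* Put $\rho=\sigma^\vee\nu^{-1}$. If $\rho$ does not occur in $J$, apply Lemma 2.4 with $s=1$.

If $\rho$ does occur, note that $\chi_\pi=\nu^2\chi_\rho$. The table then forces $\pi=\nu^2\rtimes\rho$, of type VII. The constituents of $J$ are $\sigma^\vee\nu^{\pm1}$, and $\phi_\pi$ is the sum of their parameters. By Proposition 2.3, $\mathrm{Hom}_H(\pi\otimes(\mathbf 1\boxtimes\sigma),\mathbf C)=0$. We obtain injections
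$$\mathrm{Hom}_H(\pi\otimes(\Sigma\boxtimes\sigma),\mathbf C)\hookrightarrow\mathrm{Hom}_H(\pi\otimes(\mathrm{St}\boxtimes\sigma),\mathbf C)\hookrightarrow\mathrm{Hom}_H(\pi\otimes(I_0\boxtimes\sigma),\mathbf C).$$
The last space has dimension at most $1$, by Lemma 2.4 with $s=0$.

*Suppose $\sigma$ is not supercuspidal.* By [Lo, Theorem E] we may assume that $\chi_\pi$ is not a square and that $0$ is an exceptional pole. Special representations have square central character, so $\sigma=\mu_1\times\mu_2$. By [Lo, Theorem B], some $\mu_i^{-1}$ is a direct summand of $\phi_\pi$. Hence $\pi$ has type I or X, and $\mathcal E(\pi)$ contains both $\mu_1^{-1}$ and $\mu_2^{-1}$.

No two elements of $\mathcal E(\pi)$ have ratio $\nu$. In type I this is the irreducibility of $\pi$, and in type X it is the irreducibility of $\sigma$. Thus $\mu_i^{-1}\nu^{-1}\notin\mathcal E(\pi)$ for $i=1,2$. This excludes (ii) at $s=1$. By the description of $J$, it also excludes (i). Lemma 2.4 gives (b).

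**Part (c).** We follow [Lo, §9.1]. Twist so that $s_0=0$. If $\chi_\pi\chi_\sigma\ne1$, the space is zero and $0$ is not exceptional. Otherwise the space embeds in the line $\mathbf C\mathfrak z$. It is nonzero exactly when $\mathfrak z$ vanishes on all $\Phi$ with $\Phi(0)=0$, that is, when $0$ is exceptional.

**Parts (d) and (a).** By [Lo, Theorems A and B] we may assume that $\sigma$ is supercuspidal. Put $\rho=\sigma^\vee\nu^{-s_0}$. By (c) and Proposition 2.3,
$$s_0\text{ is exceptional}\iff\chi_\rho=\chi_\pi\text{ and }\phi_\rho\text{ is a direct summand of }\phi_\pi. \tag{1}$$
Since $\phi_\sigma$ is irreducible on the Weil group, $\phi_\rho$ is a summand of $\phi_\pi$ exactly when $\nu^{-s_0}$ is a summand of $\phi_\pi\otimes\phi_\sigma$. This proves (d).

The pole order of $L(s,\pi\times\sigma)$ at $s_0$ is the number of indecomposable summands of $\phi_\pi$ of the form $\phi_\rho\nu^{(1-j)/2}\otimes\mathrm{sp}(j)$. Write $[\kappa]=1$ if $\kappa\cong\rho$, and $[\kappa]=0$ otherwise. Proposition 2.2 and (1) give the following pole orders at $s_0$.

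| Type | $L_{\rm reg}$ | $L^{\rm Nov}/L_{\rm reg}$ | $L$ |
|---|---|---|---|
| VII | $[\tau]+[\chi\tau]$ | $0$ | $[\tau]+[\chi\tau]$ |
| VIIIa | $[\tau]$ | $[\tau]$ | $2[\tau]$ |
| IXa | $[\nu^{1/2}\tau]$ | $0$ | $[\nu^{1/2}\tau]$ |
| X, XIa | $0$ | $[\tau]$ | $[\tau]$ |
| supercuspidal with reducible $\phi_\pi$ | $0$ | $[\tau]+[\tau']$ | $[\tau]+[\tau']$ |
| all others | $0$ | $0$ | $0$ |

In type VII we used that neither $\tau$ nor $\chi\tau$ has central character $\chi\chi_\tau$, since $\chi\ne1$. In every row the first two orders add up to the third. This proves (a). ∎

## 3. Proofs of Theorems 2 and 3

### 3.1. Definitions and quoted results

We follow [Ch, §2]. Put $T=q^{-s}$. Let $I(\tau,s)=\tau\nu^{s-1/2}\rtimes1$ be the representation of split $\mathrm{SO}_{2r}(F)$ induced from the Siegel parabolic. A *holomorphic section* is a $\mathbf C[T^{\pm1}]$-combination of standard sections. Soudry's integral is
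$$\Psi(v,f)=\int_{V_r\backslash\mathrm{SO}_{2r}(F)}\int_{\bar X}W_v(\bar xh)\,\ell_\tau(f_s(h))\,d\bar x\,dh .$$
Here $W_v$ is the Whittaker function of $v\in\pi$, $\ell_\tau$ is a $\psi^{-1}$-Whittaker functional on $\tau$, and $V_r$ is the maximal unipotent subgroup. The group $\bar X$ consists of the matrices $\left(\begin{smallmatrix}I_r&\\x&I_{n-r}\end{smallmatrix}\right)$ in the Levi subgroup $\mathrm{GL}_n$.

By [So2, §§4, 6, 8], $\Psi$ is rational in $T$ and takes the value $1$ for suitable data. It is equivariant under the Bessel subgroup for $(\mathrm{SO}_{2n+1},\mathrm{SO}_{2r})$. Its values on holomorphic sections span a fractional ideal, whose normalised generator is $L^{\rm hol}$.

Let $M(\tau,s):I(\tau,s)\to I(\tau^\vee,1-s)$ be the standard intertwining operator. For odd $r$, the target is conjugated by an element of $\mathrm O_{2r}(F)$, which we suppress. By [Sh, He], the operator normalised by its local coefficient is
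$$M^\dagger(\tau,s)\doteq\frac{L(2-2s,\tau^\vee,\wedge^2)}{L(2s-1,\tau,\wedge^2)}\,M(\tau,s). \tag{2}$$
Its inverse is $M^\dagger(\tau^\vee,1-s)$. *Good sections* are the sums $f+M^\dagger(\tau^\vee,1-s)f'$ with $f$ and $f'$ holomorphic. Their integrals define $L^{\rm RS}$.

Let $\Psi^\vee$ denote the integral for $(\pi,\tau^\vee)$ at $1-s$. The functional equation and the equality of $\gamma$-factors ([So3, Ka2, JiS]; see [Ch, §2.4]) say that
$$\frac{\Psi(v,f)}{L(s,\pi\times\tau)}\doteq\frac{\Psi^\vee(v',M^\dagger(\tau,s)f)}{L(1-s,\pi\times\tau^\vee)}, \tag{3}$$
where $v'$ is a fixed translate of $v$. Put
$$D(s,\pi,\tau)=L^{\rm hol}(s,\pi\times\tau)/L(s,\pi\times\tau).$$
Then (3) gives an equality of fractional ideals
$$\big(L^{\rm RS}/L\big)=\big(D(s,\pi,\tau),\ D(1-s,\pi,\tau^\vee)\big). \tag{4}$$

We use two further results.

**Standard modules** [Mu, CSh]. An irreducible generic representation of a quasi-split classical group is isomorphic to its standard module. A standard module induced from generic data on a maximal parabolic is irreducible if and only if its local coefficient is finite.

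**Multiplicity one** [MW, Proposition 1.3]. Consider representations of an odd and an even special orthogonal group forming a Bessel pair. Suppose each has the form $\kappa_1\nu^{e_1}\times\dots\times\kappa_t\nu^{e_t}\rtimes\kappa_0$, with all $\kappa_i$ irreducible tempered and $e_1\ge\dots\ge e_t\ge0$. They may be reducible. Then their Bessel multiplicity equals that of the two representations $\kappa_0$, and so is at most $1$.

### 3.2. Families and denominators

Write
$$\pi=\pi_1\nu^{a_1}\times\dots\times\pi_k\nu^{a_k}\rtimes\pi_0,\qquad\tau=\tau_1\nu^{b_1}\times\dots\times\tau_l\nu^{b_l}$$
as standard modules, with all $\pi_i$ and $\tau_j$ tempered and generic. Let the exponents vary over $\mathbf C$. This gives families $\pi_x,\tau_x$ indexed by the torus $X$ with coordinates $q^{-a_i},q^{-b_j}$. Let $x_0\in X$ be the original point. Let $X^u$ be the set of points with coordinates of modulus $1$; it is Zariski dense.

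The families are smooth representations over $A=\mathbf C[X]$. Jacquet integrals give $A$-valued Whittaker functionals on them, nonzero at every point [CS, §2].

For $1\le j\le r$, let $z_j=\mathrm{diag}(\varpi I_j,I_{r-j})$. Let $r_j(\pi)$ and $r_j(\tau)$ be the normalised Jacquet modules with Levi subgroups $\mathrm{GL}_j\times\mathrm{SO}_{2(n-j)+1}$ and $\mathrm{GL}_j\times\mathrm{GL}_{r-j}$. The next lemma applies to the families, and also to a single pair with $A=\mathbf C$.

**Lemma 3.1.** *For each $j$, let $C_j$ be a finite multiset in $A^\times$ such that $\prod_{c\in C_j}(z_j-c)$ kills $r_j(\pi)\otimes_A r_j(\tau)$. Put*
$$Q=\prod_{j=1}^r\prod_{c\in C_j}(1-cT^j).$$
*Then $Q\,\Psi(v,f)\in A[T^{\pm1}]$ for all $v$ and all holomorphic $f$.*

*Proof.* For diagonal $a\in\mathrm{GL}_r$, the support of $\bar x\mapsto W_v(a\bar x)$ lies in a compact set that depends only on an open subgroup fixing $v$ [So2, §4]. Use coordinates $a=\mathrm{diag}(y_1\cdots y_r,\,y_2\cdots y_r,\dots,y_r)$. The Iwasawa decomposition then writes $\Psi(v,f)$ as a finite $A[T^{\pm1}]$-combination of integrals
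$$\int_{(F^\times)^r}\Omega(y)\prod_j|y_j|^{js}\,d^\times y,\qquad\Omega(y)=(\delta_B^{-1/2}W)(a)\,(\delta_{B'}^{-1/2}W')(a).$$
Here $B,B'$ are the Borel subgroups of $\mathrm{SO}_{2n+1}$ and $\mathrm{GL}_r$, and $W,W'$ are Whittaker functions of $\pi,\tau$. The function $\Omega$ vanishes when some $|y_j|$ is large, so the integral defines an element of $A((T))$.

Let $U_j$ be translation by $\varpi$ in the variable $y_j$. It comes from an operator on $\pi\otimes\tau$ that induces $z_j$ on $r_j(\pi)\otimes r_j(\tau)$. If a vector has zero image in the $j$-th Jacquet module, its Whittaker function vanishes for small $|y_j|$, uniformly in the other variables. This is the computation at the start of Lemma 2.1. Hence $\prod_{c\in C_j}(U_j-c)\Omega$ vanishes for small $|y_j|$.

It follows that $\prod_j\prod_{c\in C_j}(U_j-c)\Omega$ has compact support. Finally, applying $U_j$ multiplies the integral by $T^{-j}$. ∎

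For the families, such multisets exist by the geometric lemma, and each $c$ is a nonzero constant times a monomial on $X$.

### 3.3. The tempered case

The next lemma is contained in Luo's theorem [Lu]. We give a short proof of the case we need.

**Lemma 3.2.** *If $\tau$ is tempered, then $M(\tau,s)/L(2s-1,\tau,\wedge^2)$ is holomorphic for $\mathrm{Re}\,s\ne\frac12$.*

*Proof.* Put $z=s-\frac12$. For $\mathrm{Re}\,z>0$ the intertwining integral converges. So fix $z_0$ with $\mathrm{Re}\,z_0<0$.

Write $\tau=\delta_1\times\dots\times\delta_t$ with each $\delta_i$ square-integrable. The operator is a product of rank-one operators. There is one on $\delta_i\nu^z\times\delta_j^\vee\nu^{-z}$ for each $i<j$, and one, denoted $M_{\delta_i}(z)$, on each $\delta_i\nu^z\rtimes1$. Correspondingly,
$$L(2z,\tau,\wedge^2)=\prod_{i<j}L(2z,\delta_i\times\delta_j)\prod_iL(2z,\delta_i,\wedge^2).$$
It suffices to treat each factor.

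Multiply an operator of the first kind by its local coefficient, which is $\doteq L(1-2z,\delta_i^\vee\times\delta_j^\vee)/L(2z,\delta_i\times\delta_j)$. The result preserves Whittaker functions, and these are entire. Its target at $z_0$ is a standard module of a general linear group, on which the map to Whittaker functions is injective [JS]. A leading polar term would therefore be zero, so the result is holomorphic at $z_0$. The numerator of the local coefficient is finite and nonzero there, which gives the required bound.

Now consider $M_\delta(z)$. Write $\delta\nu^{z_0}=\delta[-x,y]$ for the irreducible subrepresentation of $\rho\nu^y\times\rho\nu^{y-1}\times\dots\times\rho\nu^{-x}$. Here $\rho$ is unitary supercuspidal and $x>y$ are real. Then $M_\delta$ is the restriction of a product of rank-one operators with supercuspidal data. These are indexed by unordered pairs $i,j$ of exponents in the segment, with $i=j$ allowed. Such operators have poles only on the unitary axis [Wa, §IV.1]. So the one indexed by $i,j$ is holomorphic at $z_0$ unless $i+j=0$.

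If no pair has sum zero, we are done. Otherwise $2y\in\mathbf Z_{\ge0}$, and
$$\delta[-x,y]\hookrightarrow\delta_0\times\delta[-x,-y-1],\qquad\delta_0=\delta[-y,y].$$
Thus $M_\delta(z)$ is the restriction of a product of three operators. The two involving $\delta[-x,-y-1]$ are holomorphic at $z_0$, since all their pairs have $i+j<0$. The third is $M_{\delta_0}(z-z_0)$.

As $\delta_0$ is unitary, $M_{\delta_0}(u)/L(2u,\delta_0,\wedge^2)$ is holomorphic at $u=0$ [Sh, §7]. The parameter of $\delta_0$ is a Weil–Deligne subrepresentation of that of $\delta[-x,y]$: it is the kernel of the $(2y+1)$-st power of the monodromy. So the pole order of $L(2u,\delta_0,\wedge^2)$ at $u=0$ is at most that of $L(2z_0+2u,\delta,\wedge^2)$. ∎

**Proposition 3.3.** *Theorem 2(a) holds if $\pi$ and $\tau$ are tempered.*

*Proof.* This is Kaplan's argument [Ka1]. By Casselman's criterion we may take $|c|\le1$ in Lemma 3.1. So neither $L^{\rm hol}$ nor $L$ has a pole for $\mathrm{Re}\,s>0$, and $D$ is finite and nonzero there. The same holds for $\tau^\vee$.

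Let $\mathrm{Re}\,s_0\le0$. By (2) and Lemma 3.2, $M^\dagger(\tau,s)$ is holomorphic at $s_0$. So for holomorphic $f$, the right side of (3) is holomorphic at $s_0$. Hence $D$ has no pole at $s_0$.

Suppose also that $L(2s,\tau,\wedge^2)$ is finite at $s_0$. Then $M^\dagger(\tau^\vee,1-s)$ is holomorphic at $s_0$. Choose $v$ and a holomorphic $f'$ with $\Psi^\vee(v',f')=1$, and put $f=M^\dagger(\tau^\vee,1-s)f'$. Then $f$ is a holomorphic section divided by a polynomial that is nonzero at $s_0$. By (3), $\Psi(v,f)/L(s,\pi\times\tau)$ is nonzero at $s_0$. So $D(s_0,\pi,\tau)\ne0$. ∎

### 3.4. Multiplicity one

**Proposition 3.4.** *Let $\pi$ and $\tau$ be irreducible and generic. If $L(2s,\tau,\wedge^2)$ is finite at $s_0$, then the space of Bessel functionals on $\pi\otimes I(\tau,s_0)$ has dimension at most $1$.*

*Proof.* Write $\tau\nu^{s_0-1/2}=\delta_1\times\dots\times\delta_t$, with the $\delta_i$ essentially square-integrable of real exponents $e_1\ge\dots\ge e_t$. The hypothesis says that all $L(1,\delta_i,\wedge^2)$, and all $L(1,\delta_i\times\delta_j)$ with $i\ne j$, are finite. The irreducibility criterion of §3.1 gives two facts.

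- If $e_j<0$, then $\delta_j\rtimes1$ is irreducible. It is isomorphic to $\delta_j^\vee\rtimes1$, up to conjugation by the full orthogonal group.
- If $i\neq j$ and $e_i+e_j<0$, then $\delta_i\times\delta_j^\vee$ is irreducible. It is isomorphic to $\delta_j^\vee\times\delta_i$.

If $e_t<0$, replace $\delta_t$ by $\delta_t^\vee$, and move it to the left past every $\delta_i$ with $e_i<-e_t$. Repeat with $\delta_{t-1},\delta_{t-2},\dots$ as long as the exponent is negative. No dualised factor needs to pass an earlier one, since $-e_t\ge-e_{t-1}\ge\cdots$.

Thus, up to conjugation by $\mathrm O_{2r}(F)$, the representation $I(\tau,s_0)$ is induced from tempered data with decreasing nonnegative exponents. The conjugation does not change the multiplicity. Indeed, extend $c\in\mathrm O_{2r}(F)$ by the scalar $\det c$ on the orthogonal complement. This gives an element of $\mathrm{SO}_{2n+1}(F)$ that preserves the Bessel subgroup and its character. Since $\pi$ is a standard module, [MW, Proposition 1.3] applies. ∎

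### 3.5. Proof of Theorem 2

Let $R=A[T^{\pm1}]$, the coordinate ring of $X\times\mathbf C^\times$. For $x\in X$ put
$$\phi_x=\phi_{\pi_0}\oplus\bigoplus_{i=1}^k\big(\phi_{\pi_i}\nu^{a_i}\oplus\phi_{\pi_i}^\vee\nu^{-a_i}\big),\qquad\phi'_x=\bigoplus_{j=1}^l\phi_{\tau_j}\nu^{b_j}.$$
The functions $L(s,\phi_x\otimes\phi'_x)^{-1}$ and $\Lambda=L(2s,\wedge^2\phi'_x)^{-1}$ lie in $R$. Let $\mathfrak A$ be the $R$-module spanned by the family integrals $\Psi(v,f)/L(s,\phi_x\otimes\phi_x')$, with $f$ holomorphic. By Lemma 3.1, $\mathfrak A\subset Q^{-1}R$. Here $Q\in A[T]$ has constant term $1$ and leading coefficient in $A^\times$.

We can therefore specialise $\mathfrak A$ at any $x$ to a fractional ideal $\mathfrak A_x$ of $\mathbf C[T^{\pm1}]$. The ideal $\mathfrak A_{x_0}$ is generated by $D(s,\pi,\tau)$, so it is nonzero.

For $x\in X^u$, the representation $\tau_x$ is irreducible and tempered. The Whittaker functional on $\pi_x$ factors through its unique generic summand, which is tempered with parameter $\phi_x$ [JiS]. Proposition 3.3 gives:

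$(*)$ For $x\in X^u$, we have $\mathfrak A_x\subset\mathbf C[T^{\pm1}]$, and every common zero of $\mathfrak A_x$ is a zero of $\Lambda(x,\cdot)$.

**Step 1: $\mathfrak A\subset R$.** Up to a power of $T$, an element of $\mathfrak A$ is $B/Q$ with $B\in A[T]$. Divide $B$ by $Q$ with remainder in $A[T]$. By $(*)$, the remainder vanishes at every $x\in X^u$. By Zariski density it is zero. In particular, $D(s,\pi,\tau)$ is a Laurent polynomial. As it equals $1$ at $T=0$, it is a polynomial.

**Step 2: $\mathfrak A$ is locally principal.** Suppose $L(2s,\tau,\wedge^2)$ is finite at $s_0$. Put $p=(x_0,q^{-s_0})$, so that $\Lambda(p)\ne0$. Let $\mathfrak m\subset R$ be the maximal ideal of $p$. The normalised family integral is $R$-linear and Bessel-equivariant. Reducing it modulo $\mathfrak m$ gives a Bessel-equivariant surjection
$$\pi\otimes I(\tau,s_0)\longrightarrow\mathfrak A/\mathfrak m\mathfrak A .$$
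So the dual of $\mathfrak A/\mathfrak m\mathfrak A$ embeds in the space of Bessel functionals. By Proposition 3.4, $\dim\mathfrak A/\mathfrak m\mathfrak A\le1$. Since $R$ is noetherian, Nakayama's lemma shows that $\mathfrak A$ is principal in a Zariski neighbourhood of $p$.

**Step 3: $p$ is not a common zero of $\mathfrak A$.** Suppose it is. By Step 2 and Krull's principal ideal theorem, the zero set of $\mathfrak A$ contains an irreducible hypersurface $\mathcal Y\subset X\times\mathbf C^\times$ through $p$. The open subset $\mathcal Y^\circ\subset\mathcal Y$ where $\Lambda\ne0$ contains $p$, so it is dense in $\mathcal Y$.

If $\mathcal Y\to X$ is dominant, the image of $\mathcal Y^\circ$ contains a nonempty Zariski open set. It therefore meets $X^u$, contradicting $(*)$.

Otherwise, comparing dimensions gives $\mathcal Y=\mathcal Y_0\times\mathbf C^\times$, where $\mathcal Y_0$ is the closure of the image. Since $x_0\in\mathcal Y_0$, we get $\mathfrak A_{x_0}=0$, again a contradiction.

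Thus $D(s_0,\pi,\tau)\ne0$, which proves (a). Part (b) follows from (4) and from (a) for $\tau$ and $\tau^\vee$.

For (c), we check that the two exterior-square factors have no common pole.

- If $r=1$, both factors are $1$.
- If $r=2$, a common pole $s$ would give $\chi_\tau\nu^{2s}=1$ and $\chi_\tau\nu^{2s}=\nu^2$, which is impossible.
- Twisting $\tau$ by a real power of $\nu$ only translates $s$, so in the last case we may assume $\tau$ is unitary. Its exponents then lie in $(-\frac12,\frac12)$. The poles of $L(2s,\tau,\wedge^2)$ have $\mathrm{Re}\,s<\frac12$, while those of $L(2-2s,\tau^\vee,\wedge^2)$ have $\mathrm{Re}\,s>\frac12$. ∎

### 3.6. Proof of Theorem 3

Choose $\alpha_1,\dots,\alpha_n,\beta_5,\dots,\beta_r$ on the unit circle so that they and $q$ are multiplicatively independent. Put
$$(\beta_1,\beta_2,\beta_3,\beta_4)=(\alpha_1,\ \alpha_1^{-1},\ q^{-1}\alpha_2,\ q^{-1}\alpha_2^{-1}).$$
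Let $\pi$ and $\tau$ be the unramified principal series with Satake parameters $\{\alpha_i^{\pm1}\}$ and $\{\beta_k\}$. The representation $\pi$ is induced from a regular unitary character, so it is irreducible and tempered. The representation $\tau$ is irreducible because no ratio $\beta_k/\beta_{k'}$ equals $q$. Both are generic. The factor
$$L(s,\pi\times\tau)=\prod_{i,k,\pm}(1-\alpha_i^{\pm1}\beta_kT)^{-1}$$
has a double pole at $s=0$.

We apply Lemma 3.1. By the geometric lemma, the eigenvalues of $z_j$ on $r_j(\pi)\otimes r_j(\tau)$ are
$$\alpha_{i_1}^{\pm1}\cdots\alpha_{i_j}^{\pm1}\,\beta_{k_1}\cdots\beta_{k_j},\qquad i_1<\dots<i_j,\quad k_1<\dots<k_j .$$
For $j\ge2$, none of these equals $1$. Indeed, independence excludes every $\beta_k$ with $k\ge3$. That leaves only $j=2$ and $\alpha_{i_1}^{\pm1}\alpha_{i_2}^{\pm1}\beta_1\beta_2=\alpha_{i_1}^{\pm1}\alpha_{i_2}^{\pm1}\ne1$.

For $j=1$, the element $z_1$ acts on the graded pieces of $r_1(\pi)$ by the distinct scalars $\alpha_i^{\pm1}$. It acts on those of $r_1(\tau)$ by the distinct scalars $\beta_k$. So it is diagonalisable on each module, and hence on their tensor product. We may therefore take $C_1$ without repetitions.

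It follows that $L^{\rm hol}$ has at most a simple pole at $s=0$, so $D(0,\pi,\tau)=0$.

The Satake parameters of $\tau^\vee\nu$ are
$$\alpha_2,\ \alpha_2^{-1},\ q^{-1}\alpha_1,\ q^{-1}\alpha_1^{-1},\ q^{-1}\beta_5^{-1},\dots,q^{-1}\beta_r^{-1}.$$
The same argument, with $\alpha_1$ and $\alpha_2$ exchanged, gives $D(1,\pi,\tau^\vee)=D(0,\pi,\tau^\vee\nu)=0$. By (4), $L^{\rm RS}/L$ vanishes at $s=0$. ∎

**Remark.** Theorem 3 concerns good sections as defined in §3.1, and does not rule out equality for a larger class of sections. We have not treated $r>n$. For $r=3$, equality is left undecided when the two factors in Theorem 2(b) have a common pole.

## References

- [BH] C. Bushnell, G. Henniart, *Generalized Whittaker models and the Bernstein center*, Amer. J. Math. 125 (2003).
- [Ch] Y. Cheng, *On the Rankin–Selberg $L$-factors for $\mathrm{SO}_5\times\mathrm{GL}_2$*, arXiv:2112.04311.
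- [CPS] J. Cogdell, I. Piatetski-Shapiro, *Derivatives and $L$-functions for $\mathrm{GL}_n$*, in Representation Theory, Number Theory, and Invariant Theory, Birkhäuser, 2017.
- [CS] W. Casselman, J. Shalika, *The unramified principal series of $p$-adic groups II*, Compositio Math. 41 (1980).
- [CSh] W. Casselman, F. Shahidi, *On irreducibility of standard modules for generic representations*, Ann. Sci. École Norm. Sup. 31 (1998).
- [GOR] A. Gutierrez Terradillos, L. Omil-Pazos, Ó. Rivero, *Exceptional zeros for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$ and Yoshida lifts*, arXiv:2611.25278.
- [GT1] W. T. Gan, S. Takeda, *The local Langlands conjecture for $\mathrm{GSp}(4)$*, Ann. of Math. 173 (2011).
- [GT2] W. T. Gan, S. Takeda, *Theta correspondences for $\mathrm{GSp}(4)$*, Represent. Theory 15 (2011).
- [He] G. Henniart, *Correspondance de Langlands et fonctions $L$ des carrés extérieur et symétrique*, IMRN (2010).
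- [JiS] D. Jiang, D. Soudry, *Generic representations and local Langlands reciprocity law for $p$-adic $\mathrm{SO}_{2n+1}$*, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins, 2004.
- [JS] H. Jacquet, J. Shalika, *The Whittaker models of induced representations*, Pacific J. Math. 109 (1983).
- [Ka1] E. Kaplan, *On the gcd of local Rankin–Selberg integrals for even orthogonal groups*, Compositio Math. 149 (2013).
- [Ka2] E. Kaplan, *Complementary results on the Rankin–Selberg gamma factors of classical groups*, J. Number Theory 146 (2015).
- [Lo] D. Loeffler, *On local zeta-integrals for $\mathrm{GSp}(4)$ and $\mathrm{GSp}(4)\times\mathrm{GL}(2)$*, New York J. Math. 30 (2024), 1–23.
- [LPSZ] D. Loeffler, V. Pilloni, C. Skinner, S. L. Zerbes, *Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}_4$*, Duke Math. J. 170 (2021).
- [Lu] C. Luo, *Casselman–Shahidi's conjecture on normalized intertwining operators for groups of classical type*, arXiv:2112.03531.
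- [Mu] G. Muić, *A proof of Casselman–Shahidi's conjecture for quasi-split classical groups*, Canad. Math. Bull. 44 (2001).
- [MW] C. Mœglin, J.-L. Waldspurger, *La conjecture locale de Gross–Prasad pour les groupes spéciaux orthogonaux: le cas général*, Astérisque 347 (2012).
- [Re] D. Renard, *Représentations des groupes réductifs $p$-adiques*, Cours Spécialisés 17, SMF, 2010.
- [Ro] B. Roberts, *The theta correspondence for similitudes*, Israel J. Math. 94 (1996).
- [RS] B. Roberts, R. Schmidt, *Local Newforms for $\mathrm{GSp}(4)$*, Lecture Notes in Math. 1918, Springer, 2007.
- [Sh] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups*, Ann. of Math. 132 (1990).
- [So1] D. Soudry, *The $L$ and $\gamma$ factors for generic representations of $\mathrm{GSp}(4,k)\times\mathrm{GL}(2,k)$ over a local nonarchimedean field $k$*, Duke Math. J. 51 (1984).
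- [So2] D. Soudry, *Rankin–Selberg convolutions for $\mathrm{SO}_{2\ell+1}\times\mathrm{GL}_n$: local theory*, Mem. Amer. Math. Soc. 105 (1993), no. 500.
- [So3] D. Soudry, *Full multiplicativity of gamma factors for $\mathrm{SO}_{2\ell+1}\times\mathrm{GL}_n$*, Israel J. Math. 120 (2000).
- [Wa] J.-L. Waldspurger, *La formule de Plancherel pour les groupes $p$-adiques, d'après Harish-Chandra*, J. Inst. Math. Jussieu 2 (2003).
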